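\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\let\eps=\epsilon
\let\phi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Blocks with Almost Equal Character Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The character degrees in a nilpotent $p$-block all have the same $p'$-part.
We ask how nearly this can hold in a block which is not nilpotent. For a block
with defect group $D$ we prove a sharp inequality which shows, unless one
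explicit character is virtually projective, that the largest of these
$p'$-parts is at least $(|D|+1)/(|D|-1)$ times the smallest. The exception
cannot be removed. For $p=2$ and for all primes $p\equiv3\pmod 4$, $p>3$,
alternating groups have non-nilpotent $p$-blocks of fixed defect in which all
ratios of degrees are arbitrarily close to~$1$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Nilpotent blocks were defined by M.~Brou\'e and L.~Puig \cite{BP} through a
condition on subpairs, and one would like to recognize them from their
character degrees. T.~Okuyama and Y.~Tsushima \cite{OT} characterized the
blocks in which all irreducible characters have the same degree: they have
abelian defect groups and inertial index one. G.~Malle and G.~Navarro
\cite{MN} proposed that a block is nilpotent as soon as its height zero
characters have the same degree. They established this for principal blocks,
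for normal defect groups, for most blocks of quasi-simple groups (see also
\cite{Gr}), and for abelian defect groups, using the half of the Height Zero
Conjecture later proved in \cite{KM}. A criterion involving the focal subgroup
appears in \cite{KLN}.
\smallskip

These criteria rest on exact equalities. We study what remains of them when
the degrees are only close to one another, in size or modulo a large integer.
We do not settle the Malle--Navarro conjecture here. Our results concern the
extent to which it can be made quantitative.
\smallskip

Let $B$ be a $p$-block with defect group $D$. Take the $p'$-parts of the
degrees in $B$ and divide them by their greatest common divisor. Let $R$ be the
quotient of the largest of the resulting integers by the smallest, and let $M$
be the greatest common divisor of their differences. Our main result,
Theorem~\ref{thm:main}, states that
$$M<|D|\qquad\text{and}\qquad R\ge\frac{|D|+M}{|D|-M},$$
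unless the character $\sum_{\chi\in\Irr(B)}p^{h(\chi)}\chi$ vanishes on all
$p$-singular elements, where $h(\chi)$ is the height of $\chi$. In the latter
case we call $B$ balanced. The theorem holds for every block of every finite
group, and its proof does not use the classification of finite simple groups.
It combines Brauer's contribution matrix \cite{Br} with the idea, familiar
from the case of equal degrees, of comparing the regular character of $B$ with
the sum of its irreducible characters.
\smallskip

In Section~\ref{sec:linear} we show that equality occurs for every prime power
$|D|>2$. For odd $q$ it occurs in a block of $\GL_2(q)$ whose only degrees are
$q-1$ and $q+1$. By contrast, for $p\ge5$ a group whose principal block has at
most two height zero degrees is $p$-solvable \cite{GRSS}.
\smallskip

Nilpotent blocks are balanced, and one might hope that the inequality holds
for all the other blocks. This is so for abelian defect groups in $p$-solvable
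groups (Section~\ref{sec:psolv}), but it fails in general. In
Section~\ref{sec:alt} we use the relative hook formula of \cite{MN} to find
non-nilpotent blocks of alternating groups with $|D|=p$, with $R$ arbitrarily
close to~$1$, and with $M$ divisible by any prescribed $p'$-number. Thus the
equality of degrees in the conjecture cannot be replaced by an approximate
equality, even if the precision is allowed to depend on the defect group.

\section{Balanced Blocks and Nilpotent Blocks} \label{sec:bal}

Throughout, $G$ is a finite group, $p$ is a prime, and $B$ is a $p$-block of
$G$ with defect group $D$. Our notation follows \cite{N}. For $\chi\in\Irr(B)$
we write
$$\chi(1)=|G:D|_p\cdot g\cdot n_\chi\, x_\chi,$$
where $n_\chi=p^{h(\chi)}$ and $g$ is the greatest common divisor of the
numbers $\psi(1)_{p'}$, $\psi\in\Irr(B)$. So the $x_\chi$ are positive
integers prime to $p$, with greatest common divisor~$1$. We set
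$$R(B):=\frac{\max_\chi x_\chi}{\min_\chi x_\chi},\qquad
  M(B):=\gcd\{x_\chi-x_\psi\mid \chi,\psi\in\Irr(B)\}.$$
If $D$ is abelian, then all heights are zero by \cite{KM}, and $R(B)$ is the
quotient of the largest degree in $B$ by the smallest.

Let us call $B$ {\bf balanced} if
$$\Xi_B:=\sum_{\chi\in\Irr(B)}n_\chi\,\chi$$
vanishes on the $p$-singular elements of $G$. Equivalently, $\Xi_B$ is a
linear combination of the projective indecomposable characters $\Phi_\phi$,
$\phi\in\IBr(B)$. This property can be read off from the character table.

By weak block orthogonality \cite[Corollary~3.7]{N}, the character
$\sum_{\chi\in\Irr(B)}\chi(1)\chi$ vanishes on the $p$-singular elements.
Hence $B$ is balanced whenever $R(B)=1$. If $B$ is nilpotent, then by
\cite{BP} its degrees are $\phi(1)\lambda(1)$, where $\IBr(B)=\{\phi\}$ and
$\lambda\in\Irr(D)$. So nilpotent blocks have $R(B)=1$ and are balanced.

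Let $Q$ be the matrix with entries
$$Q_{\chi\psi}:=\frac1{|G|}\sum_{y\ p\text{-singular}}\chi(y)\overline{\psi(y)}
  \qquad(\chi,\psi\in\Irr(B)).$$
The following facts are due to Brauer.

\begin{lem}   \label{lem:Q}
 The matrix $Q$ is rational, symmetric and idempotent, of rank $k(B)-l(B)$.
 Moreover:
 \begin{enumerate}
  \item[\rm(a)] $Qv=0$ if and only if $\sum_\chi v_\chi\chi$ vanishes on the
   $p$-singular elements.
  \item[\rm(b)] $|D|\,Q_{\chi\psi}$ is an integer divisible by $n_\chi$.
 \end{enumerate}
\end{lem}

\begin{proof}
We have $Q_{\chi\psi}=\delta_{\chi\psi}-[\chi,\psi]^0$, where $[\ ,\ ]^0$ is
the inner product taken over the $p$-regular elements. The function which
equals $|G|_p\psi$ on $p$-regular elements and is zero elsewhere is a
generalized character \cite[Lemma~2.15]{N}. So $|G|_p[\chi,\psi]^0\in\ZZ$. Also
$$\frac{|G|}{\chi(1)}[\chi,\psi]^0=\sum_K\omega_\chi(\hat K)\overline{\psi(y_K)}$$
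is an algebraic integer, where $K$ runs over the $p$-regular classes and
$y_K\in K$. The $p$-part of $|G|/\chi(1)$ is $|D|/n_\chi$. Hence
$(|D|/n_\chi)[\chi,\psi]^0\in\ZZ$, which gives (b). Being Hermitian and
rational, $Q$ is symmetric.

Since $[\chi,\psi]^0=0$ for characters in different blocks
\cite[Theorem~3.19]{N}, multiplication by the characteristic function of the
$p$-singular elements preserves the span of $\Irr(B)$, and $Q$ is its matrix
there. So $Q^2=Q$ and (a) holds. The kernel has the $\Phi_\phi$,
$\phi\in\IBr(B)$, as a basis.
\end{proof}

A parity condition already shows that many blocks are not balanced.

\begin{prop}   \label{prop:parity}
 If $p$ is odd and $B$ is balanced, then $k(B)-l(B)$ is even.
\end{prop}

\begin{proof}
Let $\Lambda$ be the lattice of integer vectors $c$ with $Qc=c$. It has rank
$k(B)-l(B)$. It is a primitive sublattice of $\ZZ^{k(B)}$, so its dual is its
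orthogonal projection image $Q\ZZ^{k(B)}$, which lies in $|D|^{-1}\Lambda$ by
Lemma~\ref{lem:Q}(b). Thus $\Lambda$ has odd determinant.

Put $n=(n_\chi)$. As $Qn=0$, each $c\in\Lambda$ satisfies
$\sum c_\chi n_\chi=0$. Since the $n_\chi$ are odd, $\sum c_\chi^2$ is even. So
modulo~$2$ a Gram matrix of $\Lambda$ is alternating and invertible, and
therefore has even size.
\end{proof}

\section{Arbitrary Defect Groups} \label{sec:main}

In this section we prove our main inequality.

\begin{thm}   \label{thm:main}
 Let $B$ be a $p$-block of a finite group, with defect group $D$. If $B$ is
 not balanced, then $1\le M(B)<|D|$ and
 $$R(B)\ \ge\ \frac{|D|+M(B)}{|D|-M(B)}\ \ge\ \frac{|D|+1}{|D|-1}.$$
 In particular, this holds whenever $p$ and $k(B)-l(B)$ are both odd.
\end{thm}

\begin{proof}
As $B$ is not balanced, the $x_\chi$ are not all equal, so $M:=M(B)\ge1$. Let
$n=(n_\chi)$ and
$$c:=|D|\,Qn.$$
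By Lemma~\ref{lem:Q} this is a non-zero vector of integers. Since $Q$ is
symmetric and idempotent, we have
\begin{equation} \label{eq:norm}
  \sum_\chi c_\chi^2=|D|\sum_\chi c_\chi n_\chi.
\end{equation}
The vector $(n_\chi x_\chi)$ is proportional to the vector of degrees. So it
is annihilated by $Q$, whence
\begin{equation} \label{eq:orth}
  \sum_\chi c_\chi n_\chi x_\chi=0.
\end{equation}

We claim that $Mn_\chi$ divides $c_\chi$. Let $x$ be one of the numbers
$x_\psi$. A prime dividing both $x$ and $M$ would divide every $x_\psi$. As $x$
is also prime to $p$, it is prime to $Mn_\chi$. Using again that $Q$
annihilates $(n_\psi x_\psi)$, we obtain
$$x\,c_\chi=\sum_\psi|D|\,Q_{\chi\psi}\,n_\psi\,(x-x_\psi).$$
Each term on the right is divisible by $Mn_\chi$, by Lemma~\ref{lem:Q}(b), and
the claim follows. In particular,
\begin{equation} \label{eq:int}
  Mn_\chi|c_\chi|\le c_\chi^2\qquad\text{for all }\chi\in\Irr(B).
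\end{equation}

Now set
$$U:=\sum_{c_\chi>0}c_\chi n_\chi,\qquad V:=\sum_{c_\chi<0}|c_\chi|n_\chi.$$
Both numbers are positive by (\ref{eq:orth}), because $c\ne0$. The same
equation gives $U\min_\chi x_\chi\le V\max_\chi x_\chi$, that is,
$R(B)\ge U/V$. Summing (\ref{eq:int}) over $\chi$ and applying
(\ref{eq:norm}), we get $M(U+V)\le|D|(U-V)$. In other words,
$$(|D|+M)V\le(|D|-M)U.$$
Hence $M<|D|$ and $U/V\ge(|D|+M)/(|D|-M)$, as required. The last assertion
follows from Proposition~\ref{prop:parity}.
\end{proof}

When only two values occur, the theorem leaves finitely many possibilities for
their ratio once the defect is given.

\begin{cor}   \label{cor:two}
 Suppose that $B$ is not balanced and that the degrees in $B$ have exactly two
 different $p'$-parts. If their ratio is $b/a$ in lowest terms, then
 $$a+b\le|D|.$$
\end{cor}

\begin{proof}
Say $a<b$. Then $R(B)=b/a$ and $M(B)=b-a$. The first inequality of
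Theorem~\ref{thm:main} is equivalent to $(R(B)-1)/(R(B)+1)\ge M(B)/|D|$, which
here reads $(b-a)/(b+a)\ge(b-a)/|D|$.
\end{proof}

The hypothesis that $B$ is not balanced should be superfluous in
Corollary~\ref{cor:two}. If $B$ were balanced, then $Q$ would annihilate the
vector $(n_\chi(b-x_\chi))$. So $\sum\chi(1)\chi$, taken over those $\chi$
with $x_\chi=a$, would vanish on the $p$-singular elements. K.~Harada
\cite{Ha} conjectured that no non-empty proper subset of a block has this
property.

\section{Linear Groups} \label{sec:linear}

Both Theorem~\ref{thm:main} and Corollary~\ref{cor:two} are best possible.

\begin{prop}   \label{prop:sharp}
 Let $q>2$ be a power of $p$. The following $p$-blocks $B$ have $|D|=q$, are
 not balanced, and satisfy $R(B)=(q+M(B))/(q-M(B))$.
 \begin{enumerate}
  \item[\rm(a)] The unique $p$-block of $\FF_q\rtimes\FF_q^\times$. Its degrees
   are $1$ and $q-1$, and $M(B)=q-2$.
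  \item[\rm(b)] For $q$ odd, the unique $p$-block of $\GL_2(q)$ lying over a
   given character $\lambda$ of the center which is not a square. Its degrees
   are $q-1$ and $q+1$, and $M(B)=1$.
 \end{enumerate}
\end{prop}

\begin{proof}
The group in (a) has a self-centralizing normal $p$-subgroup, hence only one
$p$-block. It has $q-1$ linear characters and one further character, of degree
$q-1$. Thus $\Xi_B$ takes the value $q-2\ne0$ on the elements of order $p$, and
the remaining assertions are clear.

For (b) we use the character table of $G=\GL_2(q)$, see \cite[\S5.2]{FH}. The
characters of degree $1$ or $q$ lie over squares. The principal series
characters over $\lambda$ correspond to the pairs $\{\alpha,\beta\}$ of
characters of $\FF_q^\times$ with $\alpha\beta=\lambda$. Here $\alpha\ne\beta$,
so there are $(q-1)/2$ of them, of degree $q+1$. None of the $q+1$ extensions
$\theta$ of $\lambda$ to $\FF_{q^2}^\times$ satisfies $\theta=\theta^q$. So
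there are $(q+1)/2$ cuspidal characters over $\lambda$, of degree $q-1$.

The $p$-singular elements of $G$ are the $(q-1)(q^2-1)$ elements $zu$ with $z$
central and $u\ne1$ unipotent. On $zu$ our two kinds of characters take the
values $\lambda(z)$ and $-\lambda(z)$ respectively. Hence
$[\chi,\psi]^0=\pm1/q$ for any two different characters over $\lambda$. Since
the center is a $p'$-group, these characters form one block $B$. It has full
defect, because the degrees are prime to $p$. Finally $\Xi_B(u)=-1$, and the
$x_\chi$ are the consecutive integers $(q\pm1)/2$.
\end{proof}

\section{Cyclic Defect Groups} \label{sec:cyclic}

Suppose that $D\ne1$ is cyclic. Then all heights in $B$ are zero. The Brauer
tree of $B$ has $e$ edges, where $e$ divides $p-1$, and $B$ is nilpotent if and
only if $e=1$ (see \cite[Chapter~VII]{Fe} and \cite{BP}). We color its $e+1$
vertices with two colors so that neighbors differ.

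\begin{prop}   \label{prop:cyclic}
 Let $s\ge t$ be the sizes of the two color classes. Then $R(B)\ge s/t$, and
 $B$ is balanced if and only if $s=t$.
\end{prop}

\begin{proof}
The degree of a character at a vertex is the sum of the degrees of the Brauer
characters on the adjacent edges. So, counting one character for each vertex,
the two color classes have the same sum of degrees. This gives $R(B)\ge s/t$.

Attach to each vertex the sum of the characters belonging to it. Then
$\Phi_\phi$ is the sum of the two end points of the edge $\phi$. The
$\Phi_\phi$ therefore span the space of those combinations of vertices whose
coefficients have the same sum on both color classes. As $\Xi_B$ is the sum of
all vertices, the second assertion follows.
\end{proof}

\begin{cor}   \label{cor:fermat}
 Let $p$ be a Fermat prime. Then the smallest value of $R(B)$ on non-nilpotent
 $p$-blocks with cyclic defect groups is $(p+1)/(p-1)$.
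\end{cor}

\begin{proof}
Here $e>1$ is a power of $2$, so $s+t=e+1$ is odd and
$s/t\ge(e+2)/e\ge(p+1)/(p-1)$. The value is attained in $\GL_2(p)$ by
Proposition~\ref{prop:sharp}(b).
\end{proof}

\section{Symmetric and Alternating Groups} \label{sec:alt}

We first recall the form of the degrees in a block of weight one. Let
$c_1,\ldots,c_p$ be integers forming a complete system of residues modulo $p$.
Then
$$X:=\{c_i-kp\mid 1\le i\le p,\ k\ge1\}$$
is the set of bead positions of a $p$-core $\mu$, say of size $r$, and the
$c_i$ are the first empty positions on the runners (see \cite{Ol}). Let
$n=r+p$. The block of $\fS_n$ with core $\mu$ consists of $p$ characters
$\chi_c$, where $c\in\{c_1,\ldots,c_p\}$ and $\chi_c$ is obtained by moving the
bead at $c-p$ to $c$. The relative hook formula \cite[Theorem~9.1]{MN} gives
\begin{equation} \label{eq:hook}
  \chi_c(1)=\frac{n!\,\chi_\mu(1)}{p\cdot r!}\cdot\frac1{|P'(c)|},
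  \qquad\text{where }P(T):=\prod_{i=1}^p(T-c_i).
\end{equation}

The Brauer tree of this block is a line. Hence its degrees have the form
$y_{i-1}+y_i$, where $y_1,\ldots,y_{p-1}$ are positive and $y_0=y_p=0$. Up to
scaling and approximation, there is no further restriction.

\begin{thm}   \label{thm:sym}
 Let $p$ be odd, let $y_1,\ldots,y_{p-1}$ and $\eps$ be positive real numbers,
 and put $y_0=y_p=0$. Then some symmetric group has a $p$-block of weight one,
 with irreducible characters $\chi_1,\ldots,\chi_p$, such that for a suitable
 $t>0$
 $$|t\chi_i(1)-(y_{i-1}+y_i)|<\eps\qquad(1\le i\le p).$$
\end{thm}

For integers $y_i$, the existence of the real numbers $c_i$ in the proof below
is a case of the correspondence between weighted trees and Belyi functions, see
\cite{PZ}. We give a direct argument.

\begin{proof}
Put $r_i:=(-1)^i(y_{i-1}+y_i)$, so that $r_1+\ldots+r_i=(-1)^iy_i$. Let $Y$ be
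the set of those $y\in\RR_{>0}^{p-1}$ for which there are real numbers
$0=c_1<c_2<\ldots<c_p=1$ with
\begin{equation} \label{eq:mom}
  \sum_{i=1}^pr_ic_i^k=0\qquad(0\le k\le p-2).
\end{equation}
The equation for $k=0$ always holds. We claim that $Y=\RR_{>0}^{p-1}$.

The set $Y$ is not empty, since we may take $y_i=\binom{p-2}{i-1}$ and equally
spaced $c_i$. The Jacobian matrix of the equations for $1\le k\le p-2$ with
respect to $c_2,\ldots,c_{p-1}$ is $(kr_ic_i^{k-1})$. It is invertible by
Vandermonde's formula, so $Y$ is open.

Now let $y\in\RR_{>0}^{p-1}$ be a limit of points of $Y$. By compactness,
(\ref{eq:mom}) has a solution with $0=c_1\le\ldots\le c_p=1$. Suppose that the
$c_i$ take at most $p-1$ different values. Then, again by Vandermonde's
formula, the sum of the $r_i$ over each set of equal $c_i$ is zero. If $j$ is
the largest index with $c_j=0$, then $1\le j\le p-1$ and we get $y_j=0$, which
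is false. So $Y$ is closed in $\RR_{>0}^{p-1}$, and the claim follows by
connectedness.

For distinct $c_i$, the solutions $(r_i)$ of the linear system (\ref{eq:mom})
are the multiples of $(1/P'(c_i))$, by Lagrange interpolation. Thus
$(y_{i-1}+y_i)$ is proportional to $(1/|P'(c_i)|)$. For large $L$, choose
integers $\tilde c_i\equiv i\pmod p$ with $|\tilde c_i-Lc_i|\le p$. By
(\ref{eq:hook}), the block defined by the $\tilde c_i$ has the required
property.
\end{proof}

These blocks are not balanced, by Proposition~\ref{prop:cyclic}. On passing to
the alternating group, however, we can obtain balanced blocks which violate
both conclusions of Theorem~\ref{thm:main} by an arbitrary amount.

\begin{thm}   \label{thm:alt}
 Let $p>3$ be a prime with $p\equiv3\pmod4$, let $N$ be a positive integer
 prime to $p$, and let $\eps>0$. Then some alternating group has a
 non-nilpotent $p$-block $B$, with defect group of order $p$, such that
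 $$R(B)<1+\eps\qquad\text{and}\qquad N\mid M(B).$$
\end{thm}

\begin{proof}
Write $p=4m+3$. Suppose first that $u_0,\ldots,u_{2m}$ are integers such that
$0,\pm u_0,\ldots,\pm u_{2m}$ is a complete system of residues modulo $p$. Take
these $p$ numbers for the $c_i$, so that
$$P(T)=T\prod_{i=0}^{2m}(T^2-u_i^2).$$
Conjugation of partitions replaces a set of bead positions $Z$ by
$\{-p-z\mid z\notin Z\}$. This fixes $X$ and interchanges the partitions
labelling $\chi_c$ and $\chi_{-c}$. Hence $\chi_{u_i}$ and $\chi_{-u_i}$ have
the same irreducible restriction to $\fA_n$, while $\chi_0$ splits into two
characters of degree $\chi_0(1)/2$.

Since some of these restrictions are irreducible, our block of $\fS_n$ covers a
single block $B$ of $\fA_n$. Its defect group has order $p$, and
$k(B)=(p+3)/2<p$. So $B$ is not nilpotent. By (\ref{eq:hook}),
\begin{equation} \label{eq:ratio}
  \frac{\chi_0(1)/2}{\chi_{u_i}(1)}=|f_i(u)|,\qquad\text{where }
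  f_i(u):=\frac{P'(u_i)}{2P'(0)}
  =-\prod_{l\ne i}\Bigl(\frac{u_i^2}{u_l^2}-1\Bigr).
\end{equation}
The $f_i$ are rational functions of $u=(u_0,\ldots,u_{2m})$, homogeneous of
degree zero, and regular wherever no coordinate vanishes.

Consider the curve $u(t)$, defined over $\QQ$, with
$$u_0=t,\qquad u_{2j-1}=j,\qquad u_{2j}=j+\kappa_jt^2\qquad(1\le j\le m),$$
where
$$\kappa_j:=\frac1{2j}\prod_{\substack{1\le l\le m\\ l\ne j}}
  \Bigl(\frac{j^2}{l^2}-1\Bigr)^{-2}.$$
We claim that each $f_i(u(t))$ is a rational function of $t$ which is regular
at $t=0$, with a value $\sigma_i\in\{\pm1\}$ there. For $i=0$, each of the $2m$
factors in (\ref{eq:ratio}) has the value $-1$ at $t=0$, so $\sigma_0=-1$. Let
$i\in\{2j-1,2j\}$. The factor belonging to $u_0$ has leading term $j^2t^{-2}$.
The factor belonging to the other member of the pair $\{u_{2j-1},u_{2j}\}$ has
leading term $\mp2\kappa_jt^2/j$. The product of the remaining factors has the
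value $(2j\kappa_j)^{-1}$ at $t=0$. This proves the claim.

Let $0<\delta<1$ satisfy $(1+\delta)/(1-\delta)<1+\eps$. We impose the
following conditions on a point $u$ with non-zero coordinates:
\begin{enumerate}
 \item[(i)] over $\RR$, that $|\sigma_if_i(u)-1|<\delta$ for all $i$;
 \item[(ii)] over $\QQ_\ell$, for each prime $\ell\mid N$, that
  $\sigma_if_i(u)\in1+N\ZZ_\ell$ for all $i$;
 \item[(iii)] over $\QQ_p$, that $u_i\in i+1+p\ZZ_p$ for all $i$.
\end{enumerate}
Each condition defines a non-empty open set. For (i) and (ii), this set
contains $u(t)$ for all sufficiently small $t\ne0$ in the field in question. By
weak approximation, some $u\in\QQ^{2m+1}$ satisfies all the conditions at once.

Multiply $u$ by the least common denominator of its coordinates, which is prime
to $p$ by (iii). This does not change the $f_i(u)$, and now
$0,\pm u_0,\ldots,\pm u_{2m}$ are integers forming a complete system of
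residues modulo $p$. Let $B$ be the corresponding block of $\fA_n$. By (i) and
(\ref{eq:ratio}) we have $|f_i(u)|=\sigma_if_i(u)$ and $R(B)<1+\eps$.

All degrees in $B$ have the same $p$-part. So (ii) shows that
$x_\chi/x_\psi\in1+N\ZZ_\ell$ for all $\chi,\psi\in\Irr(B)$ and all primes
$\ell\mid N$. Therefore $N$ divides every difference $x_\chi-x_\psi$.
\end{proof}

For the prime $2$ we use blocks of weight two.

\begin{prop}   \label{prop:two}
 Let $k\ge1$ and $n=4+k(k+1)/2$. Then $\fA_n$ has a non-nilpotent $2$-block
 with defect group of order $4$ whose degrees are proportional to
 $$2k-1,\quad 2k+1,\quad 2k+1,\quad 2k+3.$$
\end{prop}

\begin{proof}
Take the block of $\fS_n$ with core $\mu=(k,k-1,\ldots,1)$. The first empty
positions on the two runners differ by $\delta=2k+1$. Put
$C=n!\,\chi_\mu(1)/(n-4)!$. By \cite[Theorem~9.1]{MN}, the two characters whose
$2$-quotients have a component $(2)$, and the character with $2$-quotient
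$((1),(1))$, have degrees
$$\frac{C}{8\delta(\delta+2)},\qquad\frac{C}{8\delta(\delta-2)},\qquad
  \frac{C}{4(\delta^2-4)}.$$
The two remaining characters of the block are the products of the first two
with the sign character, and the third is labelled by a self-conjugate
partition. So the first two restrict irreducibly to $\fA_n$, and the third
splits into two characters of equal degree. These four characters form a block
of $\fA_n$, with degrees proportional to $\delta-2,\delta+2,\delta,\delta$. Its
defect group has index $2$ in a Sylow $2$-subgroup of $\fS_4$. It has $R>1$, so
it is not nilpotent.
\end{proof}

\begin{cor}
 For every prime $p$ and every $\eps>0$ there is a non-nilpotent $p$-block with
 abelian defect group $D$ in which $\chi(1)<(1+\eps)\psi(1)$ for all
 irreducible characters $\chi,\psi$. If $p=2$, or if $p>3$ and
 $p\equiv3\pmod4$, then $|D|$ can be chosen independently of $\eps$.
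\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:sharp}(b) with $q$ large, Theorem~\ref{thm:alt},
and Proposition~\ref{prop:two} with $k$ large.
\end{proof}

Apart from Corollary~\ref{cor:fermat}, we do not know what happens for a fixed
defect group at the remaining primes.

\begin{question}
 Let $p=3$ or $p\equiv1\pmod4$, and let $D$ be a $p$-group. Is $R(B)$ bounded
 away from $1$ on the non-nilpotent blocks with defect group $D$?
\end{question}

By Theorem~\ref{thm:main}, only balanced blocks need to be considered here.

\section{$p$-Solvable Groups} \label{sec:psolv}

When Brauer characters can be lifted, being balanced is much closer to being
nilpotent.

\begin{thm}
 Let $B$ be a block of a $p$-solvable group $G$, with defect group $D$. Assume
 that $B$ is the principal block, or that $D$ is abelian, or that $D$ is normal
 in $G$. Then the following conditions are equivalent:
 \begin{enumerate}
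  \item[\rm(a)] $(|D|-1)R(B)<|D|+1$.
  \item[\rm(b)] $B$ is balanced.
  \item[\rm(c)] $B$ is nilpotent.
 \end{enumerate}
\end{thm}

\begin{proof}
We saw in Section~\ref{sec:bal} that (c) implies (a), and (a) implies (b) by
Theorem~\ref{thm:main}. Assume (b) and write $\Xi_B=\sum_\phi a_\phi\Phi_\phi$.
Comparing coefficients gives
$$n_\chi=\sum_{\phi\in\IBr(B)}d_{\chi\phi}\,a_\phi\qquad(\chi\in\Irr(B)).$$
By the Fong--Swan theorem \cite[Theorem~10.1]{N}, each $\phi$ is the
restriction to the $p$-regular elements of some $\psi\in\Irr(B)$. Then
$a_\phi=n_\psi\ge1$. If $\chi$ has height zero, then $n_\chi=1$, and so $\chi$
is irreducible modulo $p$.

A block whose height zero characters are all irreducible modulo $p$ is
nilpotent if it is principal, if its defect group is normal, or if its defect
group is abelian and all its heights are zero
\cite[Theorems~3.1, 5.2 and~4.1]{MN}. In the abelian case the condition on
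heights holds by \cite{KM}. Hence $B$ is nilpotent.
\end{proof}

\end{document}
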